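\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\def\e{\epsilon}
\def\g{\gamma}
\def\d{\delta}
\def\Om{\Omega}
\def\Si{\Sigma}
\def\ub{\underline\beta}
\def\G{\mathsf G}

\begin{document}

\title[The gap in the symmetric ergodic theorem]{The gap in the symmetric ergodic theorem\\ for infinite measure preserving transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In infinite measure, normalized symmetric Birkhoff sums never converge. Aaronson, Kosloff and Weiss asked how close their lower and upper limits can be. We show that the limits differ by more than $0.39$. The previous bound was $1/5000$, and $1/2$ is attained. We obtain the optimal bound $1/2$ for weakly pointwise dual ergodic systems, and whenever the lower index of the return sequence avoids a certain compact subinterval of $(0.72,1)$. Nevertheless, the lower limit can exceed half of the upper limit.
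\end{abstract}

\maketitle

\subsection*{\sl Overview}
We study the \emph{universal gap} $\Delta$ between the upper and lower limits of symmetric Birkhoff sums (definitions below). The problem of estimating the best $\Delta$ was posed in [AKW]. We prove
$$0.392<\Delta\le\tfrac12 ,$$
where the upper bound is from [AKW], and we establish the sharp bound $\frac12$ outside one range of growth rates. Inside that range we fall short of deciding whether $\frac12$ is correct. We do show that the obvious way to prove it, through the ratio of the two limits, fails.

The method trades occupation times for the gaps between returns. Control of the symmetric sums turns out to force the set of return times to be \emph{thick} in the sense of Newhouse. In the other direction, a \emph{Kakutani tower} turns prescribed gaps into a transformation. In \S5 we play a uniform one-sided bound on a \emph{limited set} against the exactly known mean; this set is built as in the work [AZ] of Aaronson and Zweim\"uller on positive processes with infinite mean.

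\section{Definitions and Preliminaries}

\subsection*{\sl Symmetric sums}
Throughout, $(X,\mathcal B,m,T)$ is an invertible, conservative, ergodic, measure preserving transformation with $m(X)=\infty$. We write
$$S_n(f):=\sum_{k=0}^{n-1}f\circ T^k,\qquad \Si_n(f):=\sum_{|k|<n}f\circ T^k .$$
A positive sequence $a=(a_n)$ is \emph{admissible} for $T$ if there are constants $0<\underline c\le\overline c<\infty$ such that, a.e.,
\begin{equation}\label{eq_adm}
\varliminf_{n\to\infty}\frac{\Si_n(f)}{a_n}=\underline c\int f\,dm,\qquad
\varlimsup_{n\to\infty}\frac{\Si_n(f)}{a_n}=\overline c\int f\,dm
\end{equation}
for one, and hence by Hopf's ratio theorem for every, $f\in L^1_+$. We then put
$$\rho(T,a):=\underline c/\overline c .$$
Examples occur in [MS] and [AKW]. There is no one-sided analogue. By Theorem 2.4.2 of [A],
\begin{equation}\label{eq_aar}
\varlimsup_{n\to\infty}\frac{S_n(f)}{a_n}<\infty\ \text{ a.e.}\quad\Longrightarrow\quad
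\varliminf_{n\to\infty}\frac{S_n(f)}{a_n}=0\ \text{ a.e.}
\end{equation}

\subsection*{\sl Return sequences and the universal gap}
Recall that $T$ is \emph{weakly rationally ergodic} if there are a dense hereditary ring $R(T)$ of sets of finite measure and a \emph{return sequence} $a_n(T)$ with
$$\sum_{k=0}^{n-1}m(A\cap T^{-k}B)\sim m(A)m(B)\,a_n(T)\qquad(A,B\in R(T)).$$
Every $T$ with an admissible sequence has this property, and a set $A$ belongs to $R(T)$ if $\|S_n(1_A)\|_\infty=O(\int_AS_n(1_A)\,dm)$; see \S1 of [AKW].

For weakly rationally ergodic $T$, let $\ub(T)\in[0,1]$ and $\beta(T)\in[1,\infty]$ be the constants in \eqref{eq_adm} for $a_n=2a_n(T)$. The \emph{universal gap} is
$$\Delta:=\inf_T\,\bigl(\beta(T)-\ub(T)\bigr).$$

Following [AZ], a (not necessarily invertible) transformation with transfer operator $\widehat T$ is \emph{weakly pointwise dual ergodic} if, for some constants $a_n$ and all $f\in L^1_+$, the averages $a_n^{-1}\sum_{k<n}\widehat T^kf$ tend to $\int f\,dm$ locally in measure and have upper limit $\int f\,dm$ a.e.

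\subsection*{\sl Lower index and P\'olya peaks}
Let $a$ be comparable to an unbounded nondecreasing sequence. Its \emph{lower (Matuszewska) index} is
$$\g(a):=\sup\Bigl\{g\ge0:\ \inf_{N\ge n}\ \frac{a_N}{a_n}\Bigl(\frac nN\Bigr)^g>0\Bigr\}.$$
This is the usual index if $a$ is regularly varying. We write $\g(T)$ for the lower index of $(a_n(T))$.

We need the Drasin--Shea theorem ([DS], or \S2.5 of [BGT]). If $u$ is positive, continuous, nondecreasing and unbounded, with finite lower index $\g$, then there are $r_k,r_k'\to\infty$ such that, for all $t>0$,
\begin{equation}\label{eq_peaks}
\varlimsup_{k\to\infty}\frac{u(tr_k)}{u(r_k)}\le t^\g,\qquad
\varliminf_{k\to\infty}\frac{u(tr'_k)}{u(r'_k)}\ge t^\g .
\end{equation}
By linear interpolation, the same holds for step functions with bounded jumps at the integers.

\section{Results}

Let $\omega:=\frac{1+\sqrt5}2$ and
$$\g_0:=\frac{\log2}{2\log\omega}=0.7202\ldots$$

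\begin{theorem}[{\bf The ratio of the limits}]\label{T_ratio}
Let $a$ be admissible for $T$.

\smallskip\noindent{\bf(a)} $\rho(T,a)\le2^{-\g(a)}$.

\smallskip\noindent{\bf(b)} If $\g(a)<\g_0$, then $\rho(T,a)\le\frac12$.

\smallskip\noindent In particular, $\rho(T,a)\le2^{-\g_0}<0.608$ in all cases.
\end{theorem}

\begin{theorem}[{\bf The difference of the limits}]\label{T_diff}
There is a constant $\g_1<1$ such that the following hold for every weakly rationally ergodic $T$.

\smallskip\noindent{\bf(a)} $\beta(T)-\ub(T)\ge1-2^{-\g_0}>0.392$.

\smallskip\noindent{\bf(b)} If $\g(T)\notin[\g_0,\g_1]$, then $\beta(T)-\ub(T)\ge\frac12$.

\smallskip\noindent{\bf(c)} If $T$ has a weakly pointwise dual ergodic factor, then $\beta(T)-\ub(T)\ge\frac12$.
\end{theorem}

\begin{rem}
\

{\bf a)} That $\rho(T,a)<1$ is Theorem 2 of [AKW]. Kosloff [K] made the argument quantitative and obtained $\Delta\ge1/5000$. We know of no better bound in the literature.

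{\bf b)} By Theorem 5 of [AKW], a renewal shift whose lifetime has tail $1/n$ satisfies $\beta=1$ and $\ub=\frac12$. So the constant in (b) and (c) is optimal.
\end{rem}

The bound $\rho\le\frac12$ would give $\Delta=\frac12$ at once. It is false, and Theorem \ref{T_ratio}(a) is very nearly sharp for indices close to $1$.

\begin{theorem}[{\bf Beyond one half}]\label{T_ex}
Let $\g=1-\e$ with $\e>0$ small enough. There are a weakly rationally ergodic $T$ and a constant $C>0$ such that $a_n(T)\sim Cn^\g$ and
$$\frac{\ub(T)}{\beta(T)}\ \ge\ 2^{-\g}\Bigl(1-2e^{-1/(5\sqrt\e)}\Bigr)\ >\ \frac12 .$$
\end{theorem}

\section{Blowing up the return times}

In \S\S3--4 we suppose that $a$ is admissible with $\rho(T,a)>\frac12$, and we fix
$$c\in\bigl(\tfrac12,\rho(T,a)\bigr).$$
We write $B(y,r):=[y-r,y+r]$. A \emph{gap} of a closed set $E\subset\mathbb R$ is a component of its complement. The blow-ups below are large scale versions of the tangent measures of geometric measure theory; see Chapter 14 of [M].

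\subsection*{\sl A typical orbit}
Take $A$ with $0<m(A)<\infty$. Egorov's theorem gives $G\subset A$ of positive measure and $n_0$ such that
\begin{equation}\label{eq_eg}
\Si_n(1_A)(y)\ge c\,\Si_n(1_A)(z)\qquad(y,z\in G,\ n\ge n_0).
\end{equation}
Fix a typical $x\in G$ and set
$$\mathsf A:=\{j\in\mathbb Z:T^jx\in A\},\qquad \G:=\{j\in\mathbb Z:T^jx\in G\}.$$
Let $\nu$ be counting measure on $\G$, and $h(r):=\nu(B(0,r))$. Then $h(n)\asymp a_n$. In particular $h$ has lower index $\g(a)$, and $\g(a)\le1$.

\begin{lem}\label{L_orbit}
We have $h(2r)=O(h(r))$. As $R\to\infty$,
\begin{equation}\label{eq_nu}
\nu(B(y,r))\ge c\,\nu(B(z,r))-o(h(R)),
\end{equation}
uniformly in $y,z\in\G\cap B(0,R)$ and $n_0\le r\le R$.
\end{lem}

\begin{proof}
Hopf's theorem for $T$ and $T^{-1}$ gives
\begin{equation}\label{eq_hopf}
\nu(J)=\tfrac{m(G)}{m(A)}\,\#(\mathsf A\cap J)+o(h(R)),
\end{equation}
uniformly over intervals $J\subset B(0,R)$.

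Cover $B(0,2r)$ by four intervals of length $r$. Any of them that meets $\G$ lies in some $B(y,r)$ with $y\in\G$. By \eqref{eq_eg}, its $\nu$-measure is at most $c^{-1}\#(\mathsf A\cap B(0,r))=O(h(r))$. This proves the first claim. The second follows from \eqref{eq_eg} and \eqref{eq_hopf}, the latter applied with $2R$.
\end{proof}

\subsection*{\sl Balanced measures}
By Lemma \ref{L_orbit}, every sequence $r_k\to\infty$ has a subsequence along which the measures $\nu(r_k\,\cdot\,)/h(r_k)$ converge vaguely. We call the limit $\mu$ a \emph{blow-up}, and denote its support by $E$.

Every point of $E$ is a limit of points $y_k/r_k$ with $y_k\in\G$. Conversely, every limit point of such a sequence lies in $E$. This follows from \eqref{eq_nu} with $z=0$, since $\varliminf_kh(tr_k)/h(r_k)>0$ for all $t>0$. In particular $0\in E$.

Passing to the limit in \eqref{eq_nu} gives $\mu(B(y,r'))\ge c\,\mu(B(z,r))$ for $y,z\in E$ and $r'>r>0$. Hence $\mu$ is \emph{balanced}:
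\begin{equation}\label{eq_bal}
\mu(B(y,r))\ge c\,\mu(B(z,r))\qquad(y,z\in E,\ r>0).
\end{equation}

The threshold $\frac12$ enters through the next observation.

\begin{lem}[{\bf The two ends of a cluster}]\label{L_ends}
Let $\sigma$ be a Radon measure on $\mathbb R$ with support $E'$, and let $p<q$ be points of $E'$. Let $y\in E'$ be nearest to $\frac{p+q}2$, and put
$$r:=\tfrac{q-p}2+\bigl|y-\tfrac{p+q}2\bigr|.$$
If $E'$ meets neither $[p-r,p)$ nor $(q,q+r]$, then
$$\sigma(B(p,r))+\sigma(B(q,r))\le\sigma(B(y,r))+2\sup_t\sigma\{t\}.$$
\end{lem}

\begin{proof}
Since $r\le q-p$, the left side equals $\sigma[p,q]+\sigma[q-r,p+r]$. The first interval lies in $B(y,r)$. The interior of the second misses $E'$, by the choice of $y$.
\end{proof}

\begin{lem}\label{L_atoms}
Blow-ups have no atoms.
\end{lem}

\begin{proof}
Suppose that $\mu$ has an atom. Letting $r\to0$ in \eqref{eq_bal}, we see that all points of $E$ are atoms, with masses bounded below. So $E\cap B(0,d)=\{0\}$ for some $d>0$.

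Let $p_k$ and $q_k$ be the extreme points of $\G\cap B(0,dr_k)$, and put $R_k:=q_k-p_k$. Then $R_k\to\infty$ by conservativity. Also $R_k=o(r_k)$, because all limit points of $p_k/r_k$ and $q_k/r_k$ lie in $E\cap B(0,d)$.

For large $k$, Lemma \ref{L_ends} therefore applies to $\nu$ and $[p_k,q_k]$, with some $r\in[R_k/2,R_k]$. Together with \eqref{eq_nu} it gives
$$(2c-1)\,\nu(B(y,r))\le2+o(h(R_k)).$$
But $\nu(B(y,r))\ge\nu[p_k,q_k]=h(R_k)\to\infty$, and $c>\frac12$.
\end{proof}

\section{Thickness and edges}

The two parts of Theorem \ref{T_ratio} reflect opposite constraints on a blow-up. Its gaps cannot be too large, so its mass grows at least at a certain rate. At the edge of a gap, however, its mass cannot grow too fast.

\subsection*{\sl Thickness}
The quantity $\tau$ in the next proof is essentially Newhouse's thickness, and step (ii) is his dimension estimate; see Chapter 4 of [PT].

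\begin{propn}[{\bf Blow-ups are thick}]\label{P_thick}
Every blow-up satisfies $\mu(B(0,r))=O(r^{\g_0})$ as $r\to0$.
\end{propn}

\begin{proof}
It suffices to find a bounded interval which, for all small $r$, contains at least $\mathrm{const}\cdot r^{-\g_0}$ points of $E$ at mutual distances $\ge r$. Indeed, the balls of radius $r/3$ about these points are disjoint, and each has mass at least $c\,\mu(B(0,r/3))$.

This is clear if $E$ contains an interval. So assume that $E$ is nowhere dense. By Lemma \ref{L_atoms}, it has no isolated points.

\smallskip{\bf(i)} Call $J=[p,q]$, with $p<q$ in $E$, a \emph{block} if gaps adjoin $J$ on both sides and each of these two is at least as long as every gap inside $J$. Let $g(J)$ be the length of the shorter adjoining gap.

Blocks exist. Let $e$ be the right end of a bounded gap of length $g$, pick $q\in E\cap(e,e+g)$, and let $U$ be a longest gap inside $[e,q]$. Then $[e,\inf U]$ is a block.

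Let $J$ be any block and $U$ a longest gap inside it. Removing $U$ leaves two blocks $J_1,J_2$ with $g(J_i)=|U|$.

The radius $r$ which Lemma \ref{L_ends} assigns to $J$ is at most $(|J|+|U|)/2$. If $r<g(J)$, that lemma and \eqref{eq_bal} would give $2c\le1$. Therefore
\begin{equation}\label{eq_block}
2g(J)\le|J|+|U|.
\end{equation}
Let $\tau:=\inf_J|J|/g(J)$, the infimum being over all blocks. Since $|U|\le g(J)$, \eqref{eq_block} shows that $\tau\ge1$. Moreover
$$|J|=|J_1|+|U|+|J_2|\ge(1+2\tau)|U|.$$
Inserting this into \eqref{eq_block} yields $\tau\ge(1+2\tau)/(1+\tau)$, that is, $\tau\ge\omega$.

\smallskip{\bf(ii)} Put $\xi_i:=|J_i|/|J|$. By (i), $\xi_i\ge\omega(1-\xi_1-\xi_2)\ge0$. So $(\xi_1,\xi_2)$ lies in the triangle with vertices $(1,0)$, $(0,1)$ and $(\omega^{-2},\omega^{-2})$. The concave function $\xi_1^{\g_0}+\xi_2^{\g_0}$ equals $1$ at all three. Hence
$$|J_1|^{\g_0}+|J_2|^{\g_0}\ge|J|^{\g_0}.$$

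Now fix a block $J$ and $r\le g(J)$. Keep splitting at a longest gap until all gaps of length $\ge r$ have been removed. This leaves finitely many blocks $I$, at mutual distances $\ge r$, with
$$\sum_I|I|^{\g_0}\ge|J|^{\g_0},\qquad |I|\ge g(I)\ge r.$$
All gaps inside $I$ are shorter than $r$. A greedy choice from left to right therefore finds at least $|I|/(2r)\ge\frac12(|I|/r)^{\g_0}$ points of $E\cap I$ at mutual distances $\ge r$. In total we obtain at least $\frac12(|J|/r)^{\g_0}$ points.
\end{proof}

\subsection*{Proof of Theorem \ref{T_ratio}}
Write $\g:=\g(a)\le1$. If $\rho(T,a)\le\frac12$ there is nothing to prove, so we are in the setting of \S3.

\smallskip{\bf(a)} By \eqref{eq_aar} for $T^{-1}$, there are $r_k\to\infty$ with $\nu[-r_k,0)=o(h(r_k))$. A blow-up along this sequence has $\mu(-1,0)=0$.

Put $F(r):=\mu[0,r]$, which is positive for $r>0$. For $y\in E\cap(0,1)$, \eqref{eq_bal} gives
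$$c\,F(2y)=c\,\mu(B(y,y))\le\mu(B(0,y))=F(y).$$
We claim that $cF(2r)\le F(r)$ for every $r\in(0,\frac12]$. If $E$ misses $[r,1)$, then $F(2r)=F(r)$. Otherwise let $y$ be the first point of $E$ in $[r,1)$. As there are no atoms,
$$cF(2r)\le cF(2y)\le F(y)=F(r).$$

Thus $F(2^{-j})\ge c^jF(1)$ for all $j$. For any $g<\g$, the definition of the lower index gives $F(r)=O(r^g)$ as $r\to0$. Hence $c\le2^{-g}$. Now let $g\uparrow\g$ and $c\uparrow\rho(T,a)$.

\smallskip{\bf(b)} Blow up along the sequence $r_k'$ which \eqref{eq_peaks} provides for $h$. Then $\mu(B(0,t))\ge t^\g$ for all $t>0$. Proposition \ref{P_thick} forces $\g\ge\g_0$. \qed

\section{Limited sets and the mean}

For indices just below $1$, Theorem \ref{T_ratio}(a) misses $\frac12$ by a quantity of order $1-\g$. We now show that $\beta$ exceeds $1$ by more than this.

\begin{propn}[{\bf The upper limit exceeds the mean}]\label{P_mean}
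There is $\e_0>0$ such that, if $T$ is weakly rationally ergodic and $\g(T)=1-\e$ with $0<\e<\e_0$, then
$$\beta(T)\ge1+\tfrac15\,\e\log\tfrac1\e .$$
\end{propn}

\begin{proof}
We may assume that $\beta=\beta(T)<\infty$. Write $\g=\g(T)$, and take $\e_0<\frac12$.

\smallskip{\bf(i)} We first build the analogue of a limited set, as in Proposition 3.1 of [AZ]. Take $A_0\in R(T)$ of positive measure. By Egorov's theorem, choose successively $A_{j+1}\subset A_j$ with $m(A_{j+1})>m(A_0)/2$ on which
$$\sup_{N\ge n}\frac{\Si_N(1_{A_j})}{2a_N(T)}\underset{n\to\infty}\longrightarrow\beta\,m(A_j)\quad\text{uniformly}.$$
Let $\Om:=\bigcap_jA_j\in R(T)$, and rescale $m$ so that $m(\Om)=1$. This does not change $\beta$. Put
$$H(n):=\|\Si_n(1_\Om)\|_{L^\infty(\Om)},\qquad u(n):=\int_\Om\Si_n(1_\Om)\,dm .$$
Then $u(n)\sim2a_n(T)$. Since $\Om\subset A_{j+1}$ for all $j$ and $m(A_j)\to1$,
\begin{equation}\label{eq_lim}
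H(n)\le(\beta+o(1))\,u(n).
\end{equation}
Expanding the square also gives
\begin{equation}\label{eq_sq}
\int_XS_n(1_\Om)^2\,dm=\sum_{j=1}^nu(j).
\end{equation}

Let $M(n):=\|S_n(1_\Om)\|_{L^\infty(X)}$. This sequence is subadditive, and $u/2\le M\le H$. So it has lower index $\g$. By \eqref{eq_peaks}, there is a sequence of even integers $n\to\infty$ along which
\begin{equation}\label{eq_M}
M(\lceil tn\rceil)\le(t^\g+o(1))\,M(n)\qquad(t>0).
\end{equation}
For the rest of the proof, $n$ runs through this sequence and $\e$ is fixed.

\smallskip{\bf(ii)} We bound $H$ from below. Take a typical $x$ with $S_n(1_\Om)(x)=M(n)$. Apply \eqref{eq_M} to an initial segment of $[0,n)$ and to its complement. As $0\le t^\g-t\le\e$ on $[0,1]$, we get
$$\Bigl|\frac{S_{\lceil tn\rceil}(1_\Om)(x)}{M(n)}-t\Bigr|\le\e+o(1),$$
and by monotonicity this is uniform in $t\in[0,1]$.

Hence $T^jx\in\Om$ for some $j$ with $|j/n-\frac12|\le2\e$. Counting the visits around time $j$ gives
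$$H(\lceil tn\rceil)\ge(2t-6\e-o(1))\,M(n)\qquad(0<t\le\tfrac12).$$
With \eqref{eq_lim} this yields
\begin{equation}\label{eq_low}
\beta\sum_{j\le n/2}u(j)\ge\bigl(\tfrac14-3\e-o(1)\bigr)\,nM(n).
\end{equation}

\smallskip{\bf(iii)} We bound the same sum from above. Put
$$f:=\frac{S_{n/2}(1_\Om)}{M(n)},\qquad\theta:=\frac{M(n/2)}{M(n)},$$
so that $0\le f\le\theta$ and $\frac12\le\theta\le2^{-\g}+o(1)$. Let $K:=\lceil\e^{-1/2}\rceil$ and $\kappa:=\frac19\e\log\frac1\e$.

For a typical $x$ write $f_j:=f(T^jx)$. The sums below run over $0\le j<Kn$. We claim that, if $\e$ is small and $n$ is large, then
\begin{equation}\label{eq_claim}
\sum f_j(\theta-f_j)\ge\kappa\sum f_j .
\end{equation}

For each $j<n/2$ we have $\sum_{i<2K}f_{j+in/2}\le M(Kn)/M(n)$. So \eqref{eq_M} gives
$$\sum f_j\le\tfrac{Kn}2\,(K^{-\e}+o(1))\le\tfrac{Kn}2 .$$
There are three cases.

\smallskip\noindent$\bullet$ If all $f_j\ge\frac14$, the left side of \eqref{eq_claim} is at least
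$$\tfrac14\sum(\theta-f_j)\ge\tfrac14\bigl(1-K^{-\e}-o(1)\bigr)\tfrac{Kn}2 .$$
This suffices, since $\frac14(1-K^{-\e})\sim\frac18\e\log\frac1\e$ as $\e\to0$.

\smallskip\noindent$\bullet$ If all $f_j\le\frac13$, then $\theta-f_j\ge\frac16\ge\kappa$.

\smallskip\noindent$\bullet$ Otherwise the sequence $f_j$ crosses $[\frac14,\frac13]$. We have $|f_j-f_{j'}|\le M(|j-j'|)/M(n)$ and $200^{-\g}<\frac1{12}$. By \eqref{eq_M}, the crossing takes more than $n/200$ steps. Inside $[\frac14,\frac13]$ we have $f_j(\theta-f_j)\ge\frac1{24}$. The left side of \eqref{eq_claim} is thus at least $n/5000$, which exceeds $\kappa Kn/2$ for small $\e$.

\smallskip This proves \eqref{eq_claim}. Integrating it over $X$ gives
$$\int f^2\,dm\le(\theta-\kappa)\int f\,dm=(\theta-\kappa)\frac n{2M(n)} .$$
By \eqref{eq_sq}, $\sum_{j\le n/2}u(j)\le\frac12(\theta-\kappa)\,nM(n)$. Comparison with \eqref{eq_low} gives
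$$\beta\ge\frac{1-12\e}{2^\e-2\kappa}\ge1+\tfrac15\,\e\log\tfrac1\e$$
for small $\e$.
\end{proof}

\subsection*{Proof of Theorem \ref{T_diff}}
If $\ub=0$ or $\beta=\infty$, then $\beta-\ub\ge1$. Otherwise $(2a_n(T))$ is admissible, and
$$\beta-\ub=\beta(1-\rho),\qquad\beta\ge1.$$
Theorem \ref{T_ratio} now gives (a). It also gives (b) when $\g(T)<\g_0$ or $\g(T)=1$.

If $\g(T)=1-\e$ with $\e>0$ small, then Theorem \ref{T_ratio}(a) and Proposition \ref{P_mean} give
$$\beta-\ub\ge\tfrac12\,(2-2^\e)\bigl(1+\tfrac15\,\e\log\tfrac1\e\bigr)>\tfrac12 .$$
This completes (b).

In (c), the factor has the same return sequence as $T$, and it satisfies $\varlimsup S_n(f)/a_n(T)<\infty$. For such a weakly pointwise dual ergodic system, Theorem 4 of [AKW] provides a constant $C$ with
$$C^{-1}p\le a_{pn}(T)/a_n(T)\le Cp\qquad(p\ge2,\ n\ge N(p)).$$
Hence $\g(T)=1$, and (b) applies. \qed

\section{A tower beyond one half}

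Fix $\g=1-\e$ with $\e$ small, and put $\d:=e^{-1/(5\sqrt\e)}$. To be close to equality in Theorem \ref{T_ratio}(a), we need a measure which gives mass almost exactly $r^\g$ to the interval of length $r$ beside each gap, for $r$ up to the length of the gap, and which is nowhere denser than that. Implied constants are absolute unless they carry the subscript $\e$.

\subsection*{\sl A self-similar measure}
Let $\pi$ be the probability on $(0,1)$ whose density $p$ is symmetric about $\frac12$, with
$$p(t)=\g t^{-\e}\quad(t\le\tfrac14),\qquad p(t)=2-4^\e\quad(\tfrac14<t\le\tfrac12).$$
With $d(t):=\min(t,1-t)$, we have $p=d^{-\e}(1+O(\e))$. Moreover,
\begin{equation}\label{eq_pi}
\pi(J)\le|J|^\g\quad\text{for every interval }J.
\end{equation}
Indeed, $p$ is symmetric and nonincreasing on $(0,\frac12]$, so it suffices to consider $J=[0,t]$. For $t\le\frac34$ use $p(v)\le\g v^{-\e}$. For $t\ge\frac34$ use $\pi[0,t]=1-(1-t)^\g\le t$.

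Let $N$ be an integer in $[e^{1/\sqrt\e},e^{1/\sqrt\e}+3]$, to be specified below. Cut each interval $[2^{-k-1},2^{-k}]$, $k\ge1$, and its mirror image about $\frac12$, into $N$ equal \emph{cells}. On a cell $I$ we have $d/(2N)\le|I|\le d/N$.

Define $L_I$ by $L_I^\g=\pi(I)$. Then $(L_I/|I|)^\g=N^{-\e}(1+O(\e))$, so
$$L_I/|I|=1-\sqrt\e+O(\e).$$
The \emph{piece} $P_I$ is the closed interval of length $L_I$ concentric with $I$. It leaves a margin of length at least $\sqrt\e L_I/3$ at each end of $I$.

Let $\phi_I:[0,1]\to P_I$ be the increasing affine bijection, and put
$$\mu_0:=\pi,\qquad\mu_{j+1}:=\sum_IL_I^\g\,(\phi_I)_*\mu_j .$$
The $\phi_I$ are uniform contractions, so $\mu_j$ converges weakly to a self-similar probability $\mu$. Let $E$ be its support. All these measures give mass $\pi(I)$ to each cell $I$.

\begin{lem}\label{L_mu}
For all intervals $J$, and for all $x\in E$ and $r\le\frac14$,
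$$\mu(J)\le(1+\d)|J|^\g,\qquad\mu(B(x,r))\ge(1-\d)\,r^\g .$$
\end{lem}

\begin{proof}
{\bf(i)} We prove the upper bound for $\mu_j$ by induction, starting from \eqref{eq_pi}. Let $J$ meet $n$ pieces, and put $n_1:=e^{1/(4\sqrt\e)}$. The case $n\le1$ follows by scaling.

If $2\le n\le n_1$, then $J$ contains a margin of each piece it meets. Hence
$$\sum_I|J\cap P_I|\le\frac{|J|}{1+\sqrt\e/3}.$$
By the induction hypothesis and H\"older's inequality,
$$\mu_{j+1}(J)\le(1+\d)\,n^\e\,(1+\sqrt\e/3)^{-\g}\,|J|^\g\le(1+\d)|J|^\g .$$

If $n>n_1$, then $J$ contains at least $n_1-2$ whole cells. The $N$ cells on either side of a given cell are at least half as long as it. So a cell containing an endpoint of $J$ has length at most $3|J|/n_1$. By \eqref{eq_pi},
$$\mu_{j+1}(J)\le\pi(J)+2(3|J|/n_1)^\g\le(1+\d)|J|^\g .$$

\smallskip{\bf(ii)} We turn to the lower bound. If $x\in P_I$ and $r\le L_I/4$, apply $\phi_I^{-1}$. After finitely many such steps, either $x\in\{0,1\}$, or $x\in P_I$ with $L_I/4<r\le\frac14$. By symmetry, assume $x\le\frac12$.

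If $x\le r$, then the cell containing $r$ has length at most $r/N$. Therefore
$$\mu(B(x,r))\ge\mu[0,r]\ge r^\g-(r/N)^\g\ge(1-\d)\,r^\g .$$

If $x>r$, then $r>L_I/4\ge x/(10N)$. So
$$\pi(B(x,r))\ge2r\,(2x)^{-\e}(1-O(\e))\ge(2-O(\sqrt\e))\,r^\g .$$
Applying (i) to $[0,t]$ and $[t,1]$ shows that $\mu[0,t]=t+O(\e)$. Consequently, on a subinterval of a cell $I'$, the measures $\mu$ and $\pi$ differ by $O(\sqrt\e)\pi(I')$. The two cells containing $x\pm r$ have length at most $2x/N\le20r$. Hence
$$\mu(B(x,r))\ge(2-O(\sqrt\e))\,r^\g\ge r^\g .\qedhere$$
\end{proof}

\subsection*{\sl The mean}
To identify the return sequence we use the renewal theorem, in the way familiar from Lalley's work [L] on self-similar sets.

\begin{lem}\label{L_avg}
The integer $N$ can be chosen so that, for some $C_0>0$,
$$\frac1{\mu(J)}\int_J\mu(B(x,r))\,d\mu(x)\sim C_0\,r^\g$$
uniformly over intervals $J$ and radii $r$, as $\mu(J)/r^\g\to\infty$.
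\end{lem}

\begin{proof}
{\bf(i)} Put $\psi(t):=e^{\g t}\int\mu(B(x,e^{-t}))\,d\mu(x)$. This function is bounded and tends to $0$ at $-\infty$. Self-similarity gives
$$\psi(t)=\sum_IL_I^\g\,\psi(t+\log L_I)+e^{\g t}z(e^{-t}),$$
where $z(r)$ is the $\mu\times\mu$-measure of the pairs which lie in different pieces and are within distance $r$.

Because of the margins, such pairs lie within $O_\e(r)$ of $\{0,1\}$. So $z(r)=O_\e(r^{2\g})$. As $z$ is also monotone and at most $1$, the last term is directly Riemann integrable. The step distribution $\sum_IL_I^\g\,\d_{-\log L_I}$ has finite mean.

The group generated by the numbers $\log L_I$ contains $\log2$ and $\g^{-1}\log\frac{2-4^\e}{4N}$. Suppose these two were rationally dependent for three consecutive values $N,N+1,N+2$. Then $\log\frac{N+1}N$ and $\log\frac{N+2}{N+1}$ would be rationally dependent too. This is impossible, as $N+1$ is prime to $N(N+2)$.

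We may therefore choose $N$ so that the step distribution is nonlattice. The key renewal theorem ([F], Chapter XI) then gives $\psi(t)\to C_0$, and $C_0>0$ by Lemma \ref{L_mu}.

\smallskip{\bf(ii)} Fix a large $\Lambda$. Consider pieces of all generations, that is, images of $[0,1]$ under compositions of the $\phi_I$. Take the maximal ones among those of length in $[\Lambda r,\Lambda^2r]$; they are disjoint. On such a piece $Q$, the $\mu$-average of $\mu(B(x,r))$ is
$$r^\g\bigl(\psi(\log(|Q|/r))+O(\Lambda^{-\g})\bigr).$$

A point of $E$ in none of these pieces lies within $O_\e(\Lambda r)$ of an endpoint of some piece longer than $\Lambda^2r$. Because of the margins, these endpoints are at least $\sqrt\e\Lambda^2r/3$ apart. Compare, by Lemma \ref{L_mu}, the masses of the balls about them of radii $O_\e(\Lambda r)$ and $\sqrt\e\Lambda^2r/7$. It follows that the chosen pieces contained in $J$ cover $J$ up to a set of mass
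$$O_\e\bigl(\Lambda^{-\g}\mu(J)+\Lambda^{2\g}r^\g\bigr).$$
The integrand is $O(r^\g)$ everywhere. Let $\mu(J)/r^\g\to\infty$, and then $\Lambda\to\infty$.
\end{proof}

\subsection*{Proof of Theorem \ref{T_ex}}
We invert $\mu$ to obtain a return time process.

Let $\chi(v):=\min\{t\ge0:\mu[0,t]\ge v\}$ for $0<v\le1$. For a large integer $D$, put
$$\lambda:=(2D)^{1/\g},\qquad y_j:=\lfloor\lambda\,\chi(j/D)\rfloor\quad(1\le j\le D).$$
By Lemma \ref{L_mu}, consecutive points $\lambda\chi(j/D)$ are at least $1$ apart. So the differences $\varphi_j:=y_{j+1}-y_j$ are positive integers.

Let $W_n(j):=\#\{i:|y_i-y_j|<n\}$. Up to an error $O(1)$, this count lies between the two numbers
$$D\,\mu\bigl(B(\chi(j/D),(n\pm2)/\lambda)\bigr).$$
Since $D\lambda^{-\g}=\frac12$, Lemma \ref{L_mu} gives, for $3\le n\le\lambda/8$,
\begin{equation}\label{eq_W}
\tfrac12(1-\d)\,n^\g-O(1)\le W_n(j)\le\tfrac12(1+\d)(2n)^\g+O(1).
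\end{equation}

The functions $v\mapsto\mu[0,\chi(v)\pm r]$ are monotone. Hence, in averaging $W_n(j)$ over $k$ consecutive indices, we may replace sums by integrals at a cost $O(1+n^\g/k)$. By Lemma \ref{L_avg}, every such average equals
\begin{equation}\label{eq_Wavg}
\tfrac12C_0\,n^\g+O(1),
\end{equation}
provided that $k$ is large in terms of $n$.

The points $y_j$ with $\varphi_j>2n$ have disjoint $n$-neighbourhoods. By \eqref{eq_W}, their proportion is $O(n^{-\g})$. So the empirical distributions of the sequences $(\varphi_j)$ are tight. As $D\to\infty$, they have a shift invariant limit point on $\Om:=\mathbb N^{\mathbb Z}$.

Let $P$ be a typical ergodic component of this limit. Every finite word of positive $P$-probability occurs in $(\varphi_j)$ for arbitrarily large $D$. Let $T$ be the Kakutani tower over the shift on $(\Om,P)$, with the zeroth coordinate as height function. It is invertible, conservative and ergodic.

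On the base $\Om$, the sum $\Si_n(1_\Om)$ depends on finitely many coordinates, and it is computed from them exactly as $W_n$ is computed from $(\varphi_j)$. Therefore it satisfies \eqref{eq_W} a.e.\ on $\Om$. In particular $\Si_n(1_\Om)=o(n)$, so the tower has infinite measure. Also $T$ is weakly rationally ergodic, with $\Om\in R(T)$.

The ergodic theorem for the shift and \eqref{eq_Wavg} give
$$2a_n(T)\sim\int_\Om\Si_n(1_\Om)\,dP\sim\tfrac12C_0\,n^\g .$$
Hence, by \eqref{eq_W},
$$\frac{\ub(T)}{\beta(T)}\ge2^{-\g}\,\frac{1-\d}{1+\d}\ge\tfrac12\,2^\e(1-2\d).$$
This exceeds $\frac12$ for small $\e$, because $\d=o(\e)$. \qed

\begin{rem}
For small $\e$ these towers still satisfy $\beta-\ub\ge\frac12$, by Theorem \ref{T_diff}(b). A transformation with a smaller difference, if one exists, must have $\g_0\le\g(T)\le\g_1$ and, by Theorem \ref{T_ratio}, $\beta(T)<1.28$.
\end{rem}

\begin{thebibliography}{AKW}

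\bibitem[A]{A} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

\bibitem[AKW]{AKW} J. Aaronson, Z. Kosloff and B. Weiss, \emph{Symmetric Birkhoff sums in infinite ergodic theory}, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1307.7490.

\bibitem[AZ]{AZ} J. Aaronson and R. Zweim\"uller, \emph{Limit theory for some positive stationary processes with infinite mean}, Ann. Inst. Henri Poincar\'e Probab. Stat. 50 (2014).

\bibitem[BGT]{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular variation}, Cambridge Univ. Press, 1987.

\bibitem[DS]{DS} D. Drasin and D. F. Shea, \emph{P\'olya peaks and the oscillation of positive functions}, Proc. Amer. Math. Soc. 34 (1972).

\bibitem[F]{F} W. Feller, \emph{An introduction to probability theory and its applications}, vol. II, 2nd ed., Wiley, 1971.

\bibitem[K]{K} Z. Kosloff, \emph{A universal divergence rate for symmetric Birkhoff sums in infinite ergodic theory}, Trans. Amer. Math. Soc. 369 (2017).

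\bibitem[L]{L} S. P. Lalley, \emph{The packing and covering functions of some self-similar fractals}, Indiana Univ. Math. J. 37 (1988).

\bibitem[M]{M} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem[MS]{MS} F. Maucourant and B. Schapira, \emph{Distribution of orbits in $\mathbb R^2$ of a finitely generated group of $SL(2,\mathbb R)$}, Amer. J. Math. 136 (2014).

\bibitem[PT]{PT} J. Palis and F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge Univ. Press, 1993.

\end{thebibliography}

\end{document}
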